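\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A finitely generated group of smooth germs that cannot act effectively on the line by diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a finitely generated solvable group of germs of $C^{\infty}$ diffeomorphisms of $(\mathbb{R},0)$ which has no effective $C^{1}$ action on the line, the circle or any interval. We also give a finitely presented group of analytic germs with no effective $C^{2}$ action on the half-open interval.
\end{abstract}

\section{Introduction}

Two maps defined near $0\in\mathbb{R}$ have the same germ if they agree on a neighborhood of $0$. For $r\in\{0,1,2,\dots,\infty,\omega\}$, let $\mathcal{G}^{r}$ be the group of germs of orientation-preserving $C^{r}$ diffeomorphisms fixing $0$, where $r=0$ refers to homeomorphisms and $r=\omega$ to real-analytic maps. The finitely generated subgroups of $\mathcal{G}^{r}$ arise as holonomy groups of compact leaves in codimension-one foliations. The \emph{realization problem} asks whether each of them is isomorphic to a group of globally defined $C^{r}$ diffeomorphisms of an interval.

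For $r=0$ the answer is yes, because $\mathcal{G}^{0}$ is left-orderable (\cite{dnr}, Section 1.1.3). This observation is due to Navas, and so is the question of how far it extends. See Mann and Tshishiku \cite{mt} (Section 1) for his question in the plane and for the general problem of describing finitely generated groups of $C^{r}$ germs, and \cite{nav10,navicm} for related questions in dimension one. Mann \cite{mann} showed that the uncountable group $\mathcal{G}^{0}$ does not embed in $\mathrm{Homeo}(\mathbb{R})$. Her paper also contains a finitely generated group of germs which cannot be lifted to $\mathrm{Homeo}(\mathbb{R})$, although it embeds there abstractly.

We solve the realization problem for diffeomorphisms, in the negative. For $r\le\infty$, one group serves for all regularities and all connected one-manifolds.

\begin{theorem}
\label{th1}There is a finitely generated solvable subgroup $\Gamma<\mathcal{G}^{\infty}$, consisting of germs infinitely tangent to the identity, which cannot act effectively by $C^{1}$ diffeomorphisms on any of $\mathbb{R}$, $S^{1}$, $[0,1)$, $[0,1]$.
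\end{theorem}

\begin{theorem}
\label{th2}The subgroup $\Lambda<\mathcal{G}^{\omega}$ generated by
\[
\frac{x}{2},\qquad \frac{x}{3},\qquad \frac{x}{1+x},\qquad \frac{x}{(1+x^{3})^{1/3}}
\]
is finitely presented and cannot act effectively on $[0,1)$ by $C^{2}$ diffeomorphisms.
\end{theorem}

\begin{corollary}
For every $r\in\{1,2,\dots,\infty,\omega\}$, some finitely generated subgroup of $\mathcal{G}^{r}$ is not isomorphic to a subgroup of $\mathrm{Diff}^{r}([0,1))$.
\end{corollary}

In Theorem \ref{th1}, one cannot replace $C^{1}$ by bi-Lipschitz, since every countable group of homeomorphisms of $[0,1]$ is conjugate to a bi-Lipschitz one \cite{dkn}.

The closest earlier results that we know are the following. Navas \cite{nav10} found a finitely generated locally indicable group with no effective $C^{1}$ action on the interval. Bonatti, Monteverde, Navas and Rivas (\cite{bmnr}, Section 1.3) proved that, for distinct positive integers $m,n$, the generators $\alpha,\beta$ of
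\[
\langle \alpha,\beta,t\mid t\alpha t^{-1}=\alpha^{m},\ t\beta t^{-1}=\beta^{n}\rangle
\]
commute in every orientation-preserving $C^{1}$ action on $[0,1]$. Together with a theorem of White \cite{white}, this already gives a group of germs that cannot be realized on the \emph{compact} interval (see Lemma \ref{pres}). It does not cover $[0,1)$ or $\mathbb{R}$. Theorem \ref{th2} adapts their idea to $[0,1)$ by adding a second dilation. Theorem \ref{th1} rests on a different obstruction: all finite pieces of a certain wreath product can be realized arbitrarily near the identity, while the whole group cannot (Lemma \ref{wreath} and Theorem \ref{gap}).

\section{Solvable subgroups of $\mathcal{G}^{\infty}$}

We write $[x,y]=xyx^{-1}y^{-1}$, and $G'$ for the commutator subgroup of $G$. Wreath products are restricted, so $G\wr L=(\bigoplus_{u\in L}G)\rtimes L$. For $g\in G$ and $u\in L$, the element $g_{u}$ is the copy of $g$ in the coordinate $u$. Thus $\ell g_{u}\ell^{-1}=g_{\ell u}$ for $\ell\in L$. The abelianization of $G\wr L$ is $G/G'\times L/L'$, where the first component is obtained by multiplying all coordinates.

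\subsection{Approximable groups}

For a compact interval $J$, let $\mathcal{D}(J)$ be the group of $C^{\infty}$ diffeomorphisms of $\mathbb{R}$ supported in $J$, with the $C^{\infty}$ topology. The next definition is a variant of the local embeddability of Vershik and Gordon \cite{vg}.

\begin{definition}
\label{app}A group $G$ is approximable if, for every finite set $F\subset G$ and every neighborhood $U$ of the identity in $\mathcal{D}([0,1])$, there is a map $\phi:F\rightarrow U$ such that

(1) $\phi(gh)=\phi(g)\phi(h)$ whenever $g,h,gh\in F$;

(2) $\phi(g)\neq\mathrm{id}$ whenever $g\neq1$.
\end{definition}

By an affine conjugation, $[0,1]$ may be replaced by any compact interval. Subgroups of approximable groups are approximable.

\begin{lemma}
\label{germ}A countable approximable group $G$ embeds in $\mathcal{G}^{\infty}$ as a group of germs infinitely tangent to the identity.
\end{lemma}

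\begin{proof}
Let $F_{1}\subset F_{2}\subset\cdots$ be finite sets with union $G$, and let $J_{N}=[2^{-N-1},2^{-N}]$. Choose $\phi_{N}:F_{N}\rightarrow\mathcal{D}(J_{N})$ satisfying (1) and (2), such that the derivatives of $\phi_{N}(g)-\mathrm{id}$ of order at most $N$ are bounded by $2^{-N}$. Put $\phi_{N}(g)=\mathrm{id}$ for $g\notin F_{N}$. Define $\Phi(g)$ to be $\phi_{N}(g)$ on each $J_{N}$ and the identity elsewhere.

The function $\Phi(g)-\mathrm{id}$ is smooth away from $0$, and all its derivatives tend to zero at $0$. So $\Phi(g)$ is a $C^{\infty}$ diffeomorphism, infinitely tangent to the identity at $0$. For fixed $g,h$ and all large $N$, we have $\Phi(gh)=\Phi(g)\Phi(h)$ on $J_{N}$, and $\Phi(g)$ is non-trivial on $J_{N}$ if $g\neq1$. Taking germs gives the embedding.
\end{proof}

The next lemma is a case of the flattening trick of Muller and Tsuboi (see \cite{tsuboi}).

\begin{lemma}
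\label{flat}There is a continuous homomorphism $\mathrm{Aff}_{+}(\mathbb{R})\rightarrow\mathcal{D}([0,1])$ whose action on $(0,1)$ is conjugate to the affine action on $\mathbb{R}$.
\end{lemma}

\begin{proof}
Take an increasing $C^{\infty}$ diffeomorphism $h:(0,1)\rightarrow\mathbb{R}$ equal to $-\exp(e^{1/x})$ near $0$ and to $\exp(e^{1/(1-x)})$ near $1$. The vector fields generating translations and dilations pull back to $(1/h')\partial_{x}$ and $(h/h')\partial_{x}$. Near $0$, we have
\[
\frac{1}{h'(x)}=x^{2}e^{-1/x}\exp(-e^{1/x}),\qquad \frac{h(x)}{h'(x)}=-x^{2}e^{-1/x}.
\]
Both functions vanish to infinite order at $0$, and the same happens at $1$. Hence the two fields extend by zero to smooth fields on $\mathbb{R}$. Their flows give the required homomorphism.
\end{proof}

From now on, $L=\mathbb{Z}\wr\mathbb{Z}$.

\begin{lemma}
\label{wreath}If $G$ is approximable, then so is $G\wr L$. In particular, so are its subgroups $L$, $G\wr\mathbb{Z}$, $G\wr\mathbb{Z}^{2}$ and $G^{k}$ for $k\geq1$.
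\end{lemma}

\begin{proof}
Let $F\subset G\wr L$ be finite and let $U$ be an open neighborhood of the identity. Write the elements of $F$ as pairs $(f,\ell)$, with $f:L\rightarrow G$ finitely supported and $\ell\in L$. Let $L_{0}$ be the set of these $\ell$, let $E_{0}$ be the union of the supports of these $f$, and let $F_{0}\subset G$ be the finite set of their values, including $1$. Put $E=E_{0}\cup L_{0}E_{0}$.

For $\lambda>1$ transcendental and $\delta>0$, the maps $y\mapsto\lambda y$ and $y\mapsto y+\delta$ generate a copy of $L$ in $\mathrm{Aff}_{+}(\mathbb{R})$. Take $(\lambda,\delta)$ close to $(1,0)$. Lemma \ref{flat} then gives a homomorphism $\pi:L\rightarrow\mathcal{D}([0,1])$ such that $\pi(L_{0})\subset U$ and each $\pi(\ell)$, $\ell\neq1$, has at most one fixed point in $(0,1)$. As $L$ is countable, some point of $(0,1)$ has trivial stabilizer. Choose a compact interval $J\subset(0,1)$ around it such that the intervals $\pi(u)J$, $u\in E$, are pairwise disjoint.

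For $\phi:F_{0}\rightarrow\mathcal{D}(J)$ satisfying (1) and (2), define
\[
\Phi(f,\ell)=\Big(\prod_{u\in E}\pi(u)\phi(f(u))\pi(u)^{-1}\Big)\pi(\ell).
\]
If the values of $\phi$ are close enough to the identity, then $\Phi(F)\subset U$. The factors in the product have disjoint supports, and $\phi(1)=\mathrm{id}$. For $(f,\ell),(f',\ell')\in F$, conjugation by $\pi(\ell)$ takes the product associated with $f'$ to the product associated with $u\mapsto f'(\ell^{-1}u)$, a function supported in $E$. So condition (1) for $\Phi$ follows from condition (1) for $\phi$, coordinate by coordinate.

Suppose that $\Phi(f,\ell)=\mathrm{id}$. Then $\pi(\ell)$ is supported in a compact subset of $(0,1)$, so $\ell=1$. It follows that $\phi(f(u))=\mathrm{id}$ for all $u$, and $f$ is trivial. This is condition (2).
\end{proof}

For a group $W$, let $W^{\ast}=(\prod_{N\geq1}W)/(\bigoplus_{N\geq1}W)$ be the group of sequences in $W$ up to eventual equality. We identify $W$ with the subgroup of constant sequences.

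\begin{lemma}
\label{reduced}If $W$ is approximable, then so is $W^{\ast}$.
\end{lemma}

\begin{proof}
Let $F\subset W^{\ast}$ be finite, and represent each $g\in F$ by a sequence $(g(N))$. There is $N_{0}$ such that $(gh)(N)=g(N)h(N)$ whenever $g,h,gh\in F$ and $N\geq N_{0}$. For each non-trivial $g\in F$, choose $N_{g}\geq N_{0}$ with $g(N_{g})\neq1$. Evaluation at these indices is a map from $F$ to a finite power $W^{k}$ satisfying (1) and (2). The group $W^{k}$ is approximable by Lemma \ref{wreath}, and the lemma follows by composition.
\end{proof}

\subsection{The group $\Gamma$}

We use wreath products to place a group inside a commutator subgroup, in the manner of B. H. Neumann and H. Neumann \cite{nn}.

\begin{lemma}
\label{derived}Let $B$ be a finitely generated group with torsion-free abelianization. Then $B\wr\mathbb{Z}$ has the same two properties, and $B$ embeds in $(B\wr\mathbb{Z})'$.
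\end{lemma}

\begin{proof}
The first assertion is clear. Choose $e_{1},\dots,e_{k}\in B$ projecting to a basis of $B/B'$, and let $\lambda_{i}:B\rightarrow\mathbb{Z}$ be the coordinate homomorphisms. Send $g\in B$ to the function $\mathbb{Z}\rightarrow B$ with value $g$ at $0$, value $e_{i}^{-\lambda_{i}(g)}$ at $i=1,\dots,k$, and value $1$ elsewhere. This is an injective homomorphism, and its image is trivial in the abelianization of $B\wr\mathbb{Z}$.
\end{proof}

Let $H=\mathbb{Z}\wr\mathbb{Z}$, with standard generators $a,b$. In $L$, let $\sigma$ generate the acting copy of $\mathbb{Z}$, let $\rho$ generate the coordinate $0$, and put $\tau=\rho\sigma$. For the rest of the paper,
\[
G=H\wr L=\langle a,b,\sigma,\tau\rangle,\qquad w=[a,b],\qquad z=[w,\sigma],
\]
where $H$ is identified with the coordinate $1\in L$. Note that $z=ww_{\sigma}^{-1}\neq1$. The identity
\[
\rho^{\varepsilon_{0}}\sigma\cdots\rho^{\varepsilon_{n-1}}\sigma=\Big(\prod_{i=0}^{n-1}\sigma^{i}\rho^{\varepsilon_{i}}\sigma^{-i}\Big)\sigma^{n},\qquad\varepsilon_{i}\in\{0,1\},
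\]
shows that the $2^{n}$ positive words of length $n$ in $\sigma,\tau$ are distinct elements of $L$. The corresponding conjugates of $H$ therefore commute with each other.

Put $K=G\wr\mathbb{Z}$ and $A=K\wr\mathbb{Z}$. Using the embeddings of Lemma \ref{derived}, we regard $G$ and $K$ as subgroups of $A$, with
\begin{equation}
G<K'<K<A'. \label{chain}
\end{equation}
The group $A$ has six generators, and $A/A'\cong\mathbb{Z}^{6}$.

Let $W=A\wr\mathbb{Z}^{2}$. For $n\in\mathbb{Z}^{2}$, denote by $s_{n}$ the corresponding element of the acting group, and by $G_{n},K_{n},A_{n}$ the copies of $G,K,A$ in the coordinate $n$. For $x\in A$, let $x^{\sharp}\in W^{\ast}$ be the class of the sequence
\[
N\longmapsto\prod_{m\in\{-N,\dots,N\}^{2}}x_{m}.
\]
The map $x\mapsto x^{\sharp}$ is a homomorphism. Finally, define
\[
\Delta=\langle W,A^{\sharp}\rangle<W^{\ast},\qquad\Gamma=(\Delta\wr\mathbb{Z})\wr\mathbb{Z}.
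\]

\begin{lemma}
\label{cn}For each $n\in\mathbb{Z}^{2}$, the map $c_{n}(x)=x^{\sharp}x_{n}^{-1}$ is a homomorphism $A\rightarrow\Delta$ whose image commutes with $A_{n}$.
\end{lemma}

\begin{proof}
For large $N$, the $N$-th term of $c_{n}(x)$ is the product of the $x_{m}$ over all $m\in\{-N,\dots,N\}^{2}$ different from $n$.
\end{proof}

\begin{lemma}
\label{gamma}The group $\Gamma$ is finitely generated, solvable and approximable. Moreover, $\Delta$ embeds in $\Gamma''$.
\end{lemma}

\begin{proof}
Solvability is preserved by wreath products and by passing from $W$ to $W^{\ast}$. Approximability follows from Lemmas \ref{wreath} and \ref{reduced}, starting from the trivial group.

The group $\Delta$ is generated by $14$ elements: two generators of $\mathbb{Z}^{2}$, and $x_{0},x^{\sharp}$ for each of the six generators $x$ of $A$. So $\Gamma$ is finitely generated. The abelianization map of $W$ induces a homomorphism $\Delta\rightarrow(\mathbb{Z}^{6}\times\mathbb{Z}^{2})^{\ast}$. It sends $x_{0}$ to the constant sequence $(\bar{x},0)$ and $x^{\sharp}$ to the sequence $((2N+1)^{2}\bar{x},0)$, where $\bar{x}$ is the class of $x$ in $A/A'$. The images of the $14$ generators are thus linearly independent, and $\Delta/\Delta'\cong\mathbb{Z}^{14}$. Two applications of Lemma \ref{derived} embed $\Delta$ in $\Gamma''$.
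\end{proof}

\section{A lower bound for Lipschitz constants}

All homeomorphisms in this section preserve the orientation. An \emph{orbital} of a group (or of an element) acting on an interval is a connected component of the complement of its set of global fixed points. We start with three standard facts.

\begin{lemma}
\label{nested}If $f$ and $g$ are commuting homeomorphisms of an open interval, then an orbital of $f$ and an orbital of $g$ are disjoint or one contains the other.
\end{lemma}

\begin{proof}
Let $I$ and $J$ be the two orbitals. If the conclusion fails, then $J$ contains an endpoint $p$ of $I$, and $I$ contains an endpoint $q$ of $J$. The $g$-orbit of $p$ consists of fixed points of $f$ and accumulates at $q$. So it meets $I$, which is impossible.
\end{proof}

\begin{lemma}
\label{solv}Let $P$ be a solvable group.

(1) If $P$ acts on an open interval $I$ and commutes with a homeomorphism $f$ of $I$ without fixed points, then $P'$ has a global fixed point in $I$.

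(2) If $P$ acts on $S^{1}$, then $P'$ has a global fixed point.
\end{lemma}

\begin{proof}
(1) Being amenable, $P$ preserves a probability measure on the circle $I/\langle f\rangle$. It lifts to a $P$-invariant Radon measure $\mu$ on $I$. The translation number with respect to $\mu$ is a homomorphism $P\rightarrow\mathbb{R}$ whose kernel fixes the support of $\mu$ pointwise (\cite{book}, Section 2.2.5).

(2) Apply (1) to the group of all lifts to $\mathbb{R}$, with $f(x)=x+1$.
\end{proof}

\begin{lemma}
\label{holder}Let $P,Q$ be commuting groups of homeomorphisms of an open interval $I$. Suppose that $P$ is finitely generated and has no global fixed point. Then $P'$ or $Q'$ has a global fixed point in $I$.
\end{lemma}

\begin{proof}
Since $P$ is finitely generated, it has a non-empty minimal closed invariant set $X\subset I$ (\cite{book}, Section 2.1.2). This set accumulates at both ends of $I$. If $X$ is discrete, then $P$ acts on $X\cong\mathbb{Z}$ by translations, and $P'$ fixes $X$ pointwise.

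Otherwise $X$ has no isolated points. Then the closure of every $P$-orbit contains $X$, because the images of any component of $I\setminus X$ accumulate at every point of $X$. So $X$ is the unique minimal set, and $Q$ preserves it. If an element of $Q$ has a fixed point, its fixed set is closed and $P$-invariant, and hence contains $X$. Collapse the closure of each component of $I\setminus X$ to a point. The result is a line, on which the image of $Q$ acts freely. By H\"{o}lder's theorem (\cite{book}, Section 2.2.4), a group acting freely on the line is abelian. So $Q'$ fixes $X$ pointwise.
\end{proof}

The following estimate is the main step. Cantwell and Conlon \cite{cc} introduced the idea of comparing exponentially many disjoint intervals with derivatives close to $1$; see also \cite{nav10,bmrt}. Commutators in a non-abelian base group were used to force orbit growth by Dahmani, Fujiwara and Guirardel (\cite{dfg}, Section 4.2), for interval exchanges.

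\begin{theorem}
\label{gap}Let $G=H\wr L$ act on a bounded open interval $\Omega$. Suppose that $a,b,\sigma,\tau$ and their inverses are $\kappa$-Lipschitz, where $1\le\kappa<2^{1/7}$. Then $w$ acts trivially.
\end{theorem}

\begin{proof}
Suppose that $w$ has an orbital $I$, and put $\delta=|I|/|\Omega|$. Fix $n\geq1$. For a positive word $u$ of length $n$ in $\sigma,\tau$, the interval $uI$ is an orbital of $w_{u}=uwu^{-1}$, of length at least $\kappa^{-n}|I|$. Summing over the $2^{n}$ words, we find a point of $\Omega$ which lies in $uI$ for all $u$ in a set $S$ of words with
\begin{equation}
|S|\geq\delta(2/\kappa)^{n}. \label{many}
\end{equation}
The elements $w_{u}$ commute. By Lemma \ref{nested}, there is $v\in S$ such that $J=vI$ is contained in $uI$ for every $u\in S$. For $u\in S\setminus\{v\}$, the elements $a_{u}$ and $b_{u}$ commute with $w_{v}$. Hence $a_{u}J$ and $b_{u}J$ are orbitals of $w_{v}$.

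We claim that the map
\[
u\longmapsto(a_{u}J,\ b_{u}J)
\]
is at most two-to-one on $S\setminus\{v\}$. Suppose that three distinct words $u,u',u''$ have the same image. Then
\[
p=a_{u'}^{-1}a_{u},\qquad q=b_{u''}^{-1}b_{u}
\]
preserve $J$. They generate a solvable group commuting with $w_{v}$, which has no fixed point in $J$. By Lemma \ref{solv}(1), $[p,q]$ has a fixed point in $J$. But $u,u',u''$ are different coordinates, so $[p,q]=[a_{u},b_{u}]=w_{u}$. This element has no fixed point in $uI\supset J$. The claim follows.

Let $d$ be the number of distinct intervals among the $a_{u}J$ and $b_{u}J$, for $u\in S\setminus\{v\}$. The claim gives $|S|-1\leq2d^{2}$. These $d$ intervals are pairwise disjoint, since they are orbitals of one element. Each has the form $uau^{-1}vI$ or $ubu^{-1}vI$, and so has length at least $\kappa^{-(3n+1)}|I|$. Thus $d\leq\delta^{-1}\kappa^{3n+1}$. Together with (\ref{many}), this yields
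\[
\delta(2/\kappa)^{n}\leq1+2\delta^{-2}\kappa^{6n+2}.
\]
Since $2/\kappa>\kappa^{6}\geq 1$, the inequality fails for large $n$.
\end{proof}

For an action of $G$ on $\mathbb{R}$, call an orbital of $G$ \emph{essential} if $w$ acts non-trivially on it. A family of intervals is \emph{locally finite} if each compact set meets only finitely many of them. A locally finite family of disjoint open intervals, ordered from left to right, is isomorphic to an interval of $\mathbb{Z}$. So its group of order-preserving permutations is trivial or infinite cyclic.

\begin{corollary}
\label{finite}Let $G$ act on $\mathbb{R}$ by $C^{1}$ diffeomorphisms.

(1) The family of essential orbitals is locally finite.

(2) If a group $C$ of homeomorphisms of $\mathbb{R}$ commutes with the action, then $C'$ preserves every essential orbital.
\end{corollary}

\begin{proof}
(1) Suppose that infinitely many essential orbitals meet a compact interval. All but two of them are contained in it, so their lengths tend to zero. Each of $a,b,\sigma,\tau$ fixes the endpoints of such an orbital, and therefore has derivative $1$ somewhere in it. By uniform continuity, the four derivatives lie between $10/11$ and $11/10$ on any sufficiently short one of these orbitals. As $(11/10)^{7}<2$, this contradicts Theorem \ref{gap}.

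(2) The group $C$ permutes the essential orbitals and preserves their order. By (1), it does so through an abelian group.
\end{proof}

\section{The group $\Gamma$ cannot act effectively on the line}

We will force commuting subgroups onto disjoint intervals by H\"{o}lder's theorem, and then show that there are too many intervals. Arguments of this shape were used for uncountable groups by Chen and Mann \cite{cm} and by Ye and Zhao \cite{yz}. Here there are only countably many intervals, and the contradiction comes from Corollary \ref{finite}. Recall that $z_{0}\neq1$ is the copy of $z$ in the coordinate $0\in\mathbb{Z}^{2}$.

\begin{theorem}
\label{kill}In every action of $\Delta$ on $\mathbb{R}$ by orientation-preserving $C^{1}$ diffeomorphisms, the element $z_{0}$ acts trivially.
\end{theorem}

\begin{proof}
Suppose not, and choose an orbital $\Omega_{0}$ of $G_{0}$ on which $z_{0}$ acts non-trivially. For $n\in\mathbb{Z}^{2}$, put $\Omega_{n}=s_{n}\Omega_{0}$. This is an orbital of $G_{n}$ on which $z_{n}=[w_{n},\sigma_{n}]$ acts non-trivially. In particular, it is an essential orbital of $G_{n}$.

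\emph{Step 1: $K_{m}$ preserves $\Omega_{n}$ whenever $m\neq n$.} The group $A_{m}$ commutes with $G_{n}$, and $K_{m}<A_{m}'$ by (\ref{chain}). So Corollary \ref{finite}(2) applies.

\emph{Step 2: the intervals $\Omega_{n}$ are pairwise disjoint.} Suppose that $\Omega_{m}$ meets $\Omega_{n}$, with $m\neq n$. By Step 1, $G_{m}$ fixes the finite endpoints of $\Omega_{n}$. Hence $\Omega_{m}\subset\Omega_{n}$, and by symmetry $\Omega_{m}=\Omega_{n}$. By Step 1 again, both $K_{m}$ and $K_{n}$ preserve this interval. They commute, and $K_{m}$ is finitely generated and has no global fixed point there, since it contains $G_{m}$. By Lemma \ref{holder}, $K_{m}'$ or $K_{n}'$ has a global fixed point in the interval. This is impossible, because $G_{m}<K_{m}'$ and $G_{n}<K_{n}'$.

\emph{Step 3: some compact interval contains infinitely many $\Omega_{n}$.} By Step 2, $\mathbb{Z}^{2}$ acts freely on the family $\{\Omega_{n}\}$, preserving its order. As $\mathbb{Z}^{2}$ is not cyclic, the family is not locally finite. So a compact interval meets infinitely many members, and it contains all but at most two of those.

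\emph{Step 4: each $\Omega_{n}$ contains an essential orbital of $G^{\sharp}$.} By Lemma \ref{cn}, the group $c_{n}(A)$ commutes with $G_{n}$. Since $c_{n}(G)<c_{n}(A)'$, Corollary \ref{finite}(2) shows that $c_{n}(G)$ preserves $\Omega_{n}$. Thus $g^{\sharp}=c_{n}(g)g_{n}$ preserves $\Omega_{n}$ for every $g\in G$. Moreover,
\[
[w^{\sharp},\sigma_{n}]=[c_{n}(w)w_{n},\sigma_{n}]=[w_{n},\sigma_{n}]=z_{n}.
\]
So $w^{\sharp}$ moves some point of $\Omega_{n}$. The orbital of $G^{\sharp}$ through that point is essential and lies in $\Omega_{n}$.

By Steps 2--4, a compact interval contains infinitely many essential orbitals of $G^{\sharp}$. This contradicts Corollary \ref{finite}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemmas \ref{gamma} and \ref{germ}, $\Gamma$ is a finitely generated solvable group which embeds in $\mathcal{G}^{\infty}$ as required. Suppose that it acts effectively by $C^{1}$ diffeomorphisms on one of the four manifolds. The subgroup $\Gamma'$ preserves the orientation. In the case of $\mathbb{R}$, $[0,1)$ or $[0,1]$, restrict the action to the interior. In the case of $S^{1}$, Lemma \ref{solv}(2) gives a point fixed by $\Gamma''$, and we restrict the action of $\Gamma''$ to its complement. In all cases, $\Delta<\Gamma''$ acts effectively by orientation-preserving $C^{1}$ diffeomorphisms on a manifold diffeomorphic to $\mathbb{R}$. This contradicts Theorem \ref{kill}.
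\end{proof}

\section{Analytic germs}

We need the following theorem of White \cite{white}, for the exponent $3$.

\begin{lemma}
\label{white}(White) For an odd prime $p$, the homeomorphisms $y\mapsto y+1$ and $y\mapsto y^{p}$ of $\mathbb{R}$ generate a free group of rank two.
\end{lemma}

In the coordinate $y=1/x$, the four generators of $\Lambda$ are the germs at $+\infty$ of
\[
t(y)=2y,\qquad s(y)=3y,\qquad\alpha(y)=y+1,\qquad\beta(y)=(y^{3}+1)^{1/3}.
\]
No information is lost here, since an analytic germ at $0$ is determined by its values for small $x>0$.

\begin{lemma}
\label{pres}The germs $\alpha,\beta$ generate a free group of rank two, and $\Lambda$ has the defining relations
\[
st=ts,\quad t\alpha t^{-1}=\alpha^{2},\quad s\alpha s^{-1}=\alpha^{3},\quad t\beta t^{-1}=\beta^{8},\quad s\beta s^{-1}=\beta^{27}.
\]
\end{lemma}

\begin{proof}
Let $\gamma(y)=y^{3}$, so that $\beta=\gamma^{-1}\alpha\gamma$. By Lemma \ref{white}, $\alpha$ and $\beta$ freely generate a group of homeomorphisms of $\mathbb{R}$. We must pass to germs.

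For $f\in\langle\alpha,\gamma\rangle$ and $y_{0}\in\mathbb{R}$, there is a power $q$ of $3$ such that $F(v)=f(y_{0}+v^{q})$ is analytic near $v=0$. This follows by induction on the word length of $f$. The only case needing comment is composition with $\gamma^{-1}$ when $F(0)=0$. In that case $F(v)=v^{j}U(v)$ with $U(0)\neq0$, and $F(v^{3})^{1/3}=v^{j}U(v^{3})^{1/3}$ is analytic. Consequently, if $f$ is the identity on $(y_{0},+\infty)$, then it is the identity near $y_{0}$ as well. So an element with trivial germ at $+\infty$ is the identity on $\mathbb{R}$. This proves the first assertion.

The five relations are checked directly. Let $g$ be an element of the group defined by them, and suppose that its germ is trivial. The derivative at $x=0$ shows that the exponent sums of $s$ and $t$ in $g$ vanish. Hence $g$ is a product of conjugates of $\alpha^{\pm1},\beta^{\pm1}$ by elements of $\langle s,t\rangle$. For large $n$, the relations express $(st)^{n}g(st)^{-n}$ as a word in $\alpha,\beta$. By the first assertion, $g=1$.
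\end{proof}

The next lemma combines the theorem of Szekeres with Kopell's lemma (see \cite{book}, Section 4.1).

\begin{lemma}
\label{szek}Let $f$ be a $C^{2}$ diffeomorphism of $[p,q)$ with no fixed point in $(p,q)$. Then $f$ is the time-one map of a unique $C^{1}$ vector field on $[p,q)$. This field has no zero in $(p,q)$, and every $C^{1}$ diffeomorphism of $[p,q)$ commuting with $f$ belongs to its flow.
\end{lemma}

\begin{lemma}
\label{mult}Let $k,l\geq2$ be integers with $\log k/\log l$ irrational. Let $f,s,t$ be $C^{2}$ diffeomorphisms of $[0,1)$ such that
\[
st=ts,\qquad tft^{-1}=f^{k},\qquad sfs^{-1}=f^{l}.
\]
Then each orbital $I$ of $f$ contains a fixed point $x_{I}$ of $t$ such that $t'(x_{I})=k$ and $t^{-n}(x)\rightarrow x_{I}$ for every $x\in I$.
\end{lemma}

\begin{proof}
Both $s$ and $t$ preserve $\mathrm{Fix}(f)$, so they permute the orbitals of $f$. We first show that $tI=I$. If not, then $I$ is properly contained in an orbital $J$ of $t$.

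The map $s$ preserves $J$. Otherwise $J$ is properly contained in an orbital $J'$ of $s$, and $t$ has a fixed point in $J'$. Then $t$ preserves $J'$, and Lemma \ref{szek} applied to $s$ shows that $t$ is trivial on $J'$, which is absurd.

By Lemma \ref{szek} applied to $t$, the restriction of $s$ to $J$ is the time-$c$ map of the flow of $t$, for some $c\in\mathbb{R}$. The set $\mathrm{Fix}(f)\cap J$ is a non-empty proper closed subset of $J$, invariant under $s$ and $t$. So $c$ is rational. Hence some $g=s^{i}t^{j}$ with $(i,j)\neq(0,0)$ is the identity on $J$. For $m=l^{|i|}k^{|j|}$, we have $gf^{m}g^{-1}=f^{ml^{i}k^{j}}$. Since $l^{i}k^{j}\neq1$, two different powers of $f$ agree on $I$. This contradiction shows that $tI=I$.

Write $I=(p,q)$, and let $X$ be the vector field of $f$ on $[p,q)$. Both $t_{\ast}X$ and $kX$ are $C^{1}$ fields with time-one map $f^{k}$, so they are equal. The flow of $X$ gives a $C^{1}$ diffeomorphism from $\mathbb{R}$ to $I$. In this coordinate, $t$ is an affine map of slope $k$. Its fixed point has the required properties.
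\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The group $\Lambda$ is finitely presented by Lemma \ref{pres}. Let it act on $[0,1)$ by $C^{2}$ diffeomorphisms. As in \cite{bmnr}, we compare multipliers. Suppose that a point $x$ is moved by both $\alpha$ and $\beta$. Apply Lemma \ref{mult} to $\alpha$ with $(k,l)=(2,3)$, and to $\beta$ with $(k,l)=(8,27)$. The sequence $t^{-n}(x)$ then converges to a point where the derivative of $t$ equals both $2$ and $8$, which is impossible. So $\alpha$ and $\beta$ move disjoint sets of points, and $[\alpha,\beta]$ acts trivially. By Lemma \ref{pres}, $[\alpha,\beta]\neq1$ in $\Lambda$, so the action is not effective.
\end{proof}

\end{document}
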